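# Quantum Knizhnik–Zamolodchikov equation and Razumov–Stroganov sum rules for minuscule representations of types A, D and E

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the $\mathfrak{sl}(k)$ sum rule of Di Francesco and Zinn-Justin to arbitrary tensor products of minuscule representations of a simply-laced Lie algebra. These include the spinors of $D_r$, the $\mathbf{27}$ and $\overline{\mathbf{27}}$ of $E_6$, and the $\mathbf{56}$ of $E_7$. At $q=-e^{i\pi/(h+1)}$, where $h$ is the Coxeter number, a weighted sum of components of the polynomial solution of the level 1 quantum Knizhnik–Zamolodchikov equation is given by one closed formula in all types. It is a classical lattice correlator at the points $\pm z_i^{h+1}$, contracted with vectors of inverse hook products. For the vector representation of $\mathfrak{sl}(k)$ it reduces to the known Schur function.

## 1. Introduction

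The Razumov–Stroganov correspondence [1,2] ties the groundstate of the $O(1)$ loop model to alternating sign matrices. An early rigorous result in this direction was a sum rule [3]: with one spectral parameter per site, the entries of the groundstate add up to a Schur function. Di Francesco and Zinn-Justin then found its $\mathfrak{sl}(k)$ version [4]. They considered the polynomial solution $\Psi$ of the level 1 quantum Knizhnik–Zamolodchikov ($q$KZ) equation on $N=kn$ copies of the vector representation. At $q=-e^{i\pi/(k+1)}$ they obtained, for a suitable covector $v$ and up to normalization,
$$v\cdot\Psi=s_Y(z_1,\dots,z_N),\qquad Y=\big((n-1)^k,(n-2)^k,\dots,1^k\big).\tag{1.1}$$

Later sum rules treat open boundaries [5], another state space on the cylinder [6], and higher spin for $\mathfrak{sl}(2)$ [7], all in type A. The closest result beyond type A is Pasquier's Pfaffian for the Birman–Wenzl–Murakami algebra [8], which corresponds to the vector representation of an orthogonal algebra.

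This note proves a sum rule, Eq. (5.4), for every simply-laced Lie algebra that has minuscule representations, with any such representation at each site. It contains (1.1) and the type D case of Pasquier's formula. To our knowledge, no sum rule was available for the spinors of general $D_r$, for $E_6$, or for $E_7$.

We construct $\Psi$ by the standard method of vertex operators [9,10,11] and specialize it using a theorem of Chari and Jing [12]. The other side of the sum rule is built from the Frenkel–Kac correlator [13] of the undeformed algebra. The substitution $z\mapsto z^{h+1}$ generalizes the determinant that Stroganov [14] found for $\mathfrak{sl}(2)$. As in [3,4], the two sides are compared through recursion relations. Here the recursions agree because both follow Dorey's fusing rule [15].

## 2. Minuscule $R$-matrices and the Coxeter element

Let $\mathfrak g$ be simple and simply-laced, with roots of squared length 2, Weyl group $W$, Weyl vector $\rho$ and highest root $\theta$. Write
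$$\operatorname{ht}\beta=(\rho,\beta),\qquad d=h+1,\qquad t=-q,\qquad [n]=\frac{t^n-t^{-n}}{t-t^{-1}} .$$
The *RS point* is $t=e^{i\pi/d}$. A rational function of $q$, or a tensor with such entries, is *regular* if it has no pole there.

The minuscule fundamental weights $\omega_a$, together with $\omega_0=0$, represent the weight lattice modulo the root lattice. This defines a sum $a+b$ of their labels, in which the opposite of $a$ is the dual node $a^*$. Put $\Delta_a=\frac12(\omega_a,\omega_a)$ and $\kappa_{ab}=(\omega_a,\omega_{b^*})$. From $2(\rho,\omega_a)=\sum_{\beta>0}(\beta,\omega_a)^2$ we get $(\rho,\omega_a)=h\Delta_a$.

The weight $\omega_a-\omega_{b^*}$ pairs to $0$ or $\pm1$ with every root. It therefore lies in $W\omega_{a+b}$, the set of shortest vectors in its class. Hence $\kappa_{ab}=\Delta_a+\Delta_b-\Delta_{a+b}$, and for $\mu\in W\omega_a$, $\nu\in W\omega_b$,
$$(\mu,\nu)+\kappa_{ab}\in\mathbb Z_{\ge0},\quad\text{with value }0\text{ if and only if }\mu+\nu\in W\omega_{a+b}.\tag{2.1}$$

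Give all nodes parities $\epsilon_a\in\{0,1\}$ that differ on adjacent nodes $a\sim b$. Let $s_{[m]}$ be the product of the simple reflections of parity $m$. Any $h$ consecutive factors $s_{[m]}$ form a reduced expression of the longest element [16]. Define $w_m$, $m\in\mathbb Z$, by $w_0=1$ and $w_{m+1}=w_ms_{[m]}$. For any node $a$ and $m\equiv\epsilon_a \pmod 2$, set $\gamma_{a,m}=w_m\omega_a=w_{m-1}\omega_a$. Then
$$\gamma_{a,m-1}+\gamma_{a,m+1}=\sum_{b\sim a}\gamma_{b,m},\qquad \gamma_{a,m+h}=-\gamma_{a^*,m}.\tag{2.2}$$
The number $E_{ab}(m)=(\gamma_{a,l},\gamma_{b,l+m})$ is independent of $l$, even in $m$, and symmetric in $a,b$. All sums and products over $m$ below are restricted to the parity for which their terms are defined.

Let $C(y)$ be $y+y^{-1}$ minus the adjacency matrix, and let $\widetilde C(y)$ be its inverse. We have
$$\widetilde C_{ab}(y)=\sum_{m\ge1}\big(E_{ab}(m-1)-E_{ab}(m+1)\big)y^m,\tag{2.3}$$
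$$\sum_{-d<m\le d}E_{ab}(m)\,y^m=-y^d\,\widetilde C_{ab^*}(y)\qquad\text{if }y^{2d}=1.\tag{2.4}$$
The first identity is known [17]. Both follow from (2.2) on multiplying by $C(y)$. In the second, only the term in $y^d$ survives, with coefficient $E_{ab}(h)-E_{ab}(h+2)=-\delta_{ab^*}$. This also shows that $C(y)$ is invertible when $y^{2d}=1$.

For minuscule $a,b$, the function $E_{ab}$ decreases on $0\le m\le d$ from $(\omega_a,\omega_b)$ to $-\kappa_{ab}$ in $p=\kappa_{ab}+\kappa_{ab^*}$ unit steps. The values $m_1<\dots<m_p$ at which $E_{ab}(m)=E_{ab}(m-2)-1$ are as follows.

| Type | Pair | $m_1,\dots,m_p$ |
|---|---|---|
| $A_{k-1}$ | $a,b$ | $\lvert a-b\rvert+2l$, for $1\le l\le\min(a,b,k-a,k-b)$ |
| $D_r$ | vector, vector | $2,\ h$ |
| $D_r$ | vector, spinor | $r$ |
| $D_r$ | equal spinors | $2,6,10,\dots\le h$ |
| $D_r$ | different spinors | $4,8,12,\dots\le h$ |
| $E_6$ | $a=b$ | $2,8$ |
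| $E_6$ | $a=b^*$ | $6,12$ |
| $E_7$ | $a=b$ | $2,10,18$ |

We write $m_{ab}=m_p$. Note that $m_{aa^*}=h$.

Let $U=U'_q(\widehat{\mathfrak g})$, with coproduct $e_i\mapsto e_i\otimes1+k_i\otimes e_i$ and $f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i$. The module $V_a(z)$ has a basis $|\mu\rangle$, $\mu\in W\omega_a$, on which
$$e_i|\mu\rangle=z^{-\delta_{i0}}|\mu+\alpha_i\rangle,\qquad f_i|\mu\rangle=z^{\delta_{i0}}|\mu-\alpha_i\rangle,\qquad k_i|\mu\rangle=q^{(\alpha_i,\mu)}|\mu\rangle .$$
Here $\alpha_0=-\theta$, and $|\nu\rangle=0$ if $\nu\notin W\omega_a$. We also use the bilinear form for which these bases and their tensor products are orthonormal.

Under $U_q(\mathfrak g)$, the product $V_a\otimes V_b$ is a sum of $p+1$ distinct irreducibles, with highest weights $\nu_0=\omega_a+\omega_b>\dots>\nu_p=\omega_c$, where $c=a+b$. The last one is the image of the embedding $\iota_{ab}:V_c\to V_a\otimes V_b$ that sends $|\omega_c\rangle$ to
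$$u_{ab}=\sum_\mu t^{\operatorname{ht}(\omega_a-\mu)}\,|\mu\rangle\otimes|\omega_c-\mu\rangle .$$
The sum runs over the orbit of $\omega_a$ under the stabilizer of $\omega_c$.

By Weyl's formula, $(u_{ab},u_{ab})$ is a power of $t$ times $\prod[\operatorname{ht}\beta+1]/[\operatorname{ht}\beta]$, taken over the roots with $(\beta,\omega_c)=0$ and $(\beta,\omega_a)=1$. It is thus nonzero at the RS point. Consequently the $U_q(\mathfrak g)$-map $\pi_{ab}=\iota_{ab}^T/(u_{ab},u_{ab})$ is regular, and $\pi_{ab}\iota_{ab}=1$.

The intertwiner $V_a(z_1)\otimes V_b(z_2)\to V_b(z_2)\otimes V_a(z_1)$ is known to be
$$\check R_{ab}(z_1,z_2)=\sum_{j=0}^pP_j\prod_{l=j+1}^p\frac{z_1-t^{m_l}z_2}{z_2-t^{m_l}z_1}.\tag{2.5}$$
Each $P_j$ is a constant isomorphism between the components of highest weight $\nu_j$, and we normalize $P_pu_{ab}=u_{ba}$. See [18] for the spectral decomposition, and [19] for the description of the poles by (2.3). The sign convention for spectral parameters in [19] turns $t^m$ into $q^m$.

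We shall use three properties.

**(P1)** $\check R_{ab}$ is finite and invertible at $z_1/z_2=0$ and $\infty$. It has a simple pole at each $z_2=t^{m_l}z_1$.

**(P2)** At $z_2=t^{m_{ab}}z_1$, the map $\iota_{ab}$ embeds $V_c(z)$ as a $U$-module. For $c\neq0$ we have $z=t^{n}z_1$, where $n=h-m_{ac^*}$ and $m_{ab}-n=h-m_{bc^*}$.

**(P3)** With the same $n$, we have $\gamma_{a,l}+\gamma_{b,l+m_{ab}}=\gamma_{c,l+n}$. The right side is read as $0$ if $c=0$.

Property (P1) is immediate from (2.5).

For (P2), the image of $\iota_{ab}$ is the kernel of the residue of (2.5), so it is a submodule. It is a submodule at no other ratio $z_2/z_1$, since stability under $e_0$ is a nontrivial linear condition on $(z_1^{-1},z_2^{-1})$. To locate $z$, apply $\iota_{ab}$ to the $U$-invariant vector of $V_{c^*}(t^{-h}z)\otimes V_c(z)$. Contracting the last factor shows that $V_{b^*}$ is a submodule of $V_{c^*}(t^{-h}z)\otimes V_a(z_1)$, which gives $n=h-m_{ac^*}$. The invariant vector of $V_c(z)\otimes V_{c^*}(t^hz)$ gives the other equality in the same way.

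Property (P3) is Dorey's rule. Its left side lies in $W\omega_c$ by (2.1). By (2.2) and (P2), its scalar product with $\gamma_{c,l+n}$ is $\kappa_{ac^*}+\kappa_{bc^*}=2\Delta_c$. The two vectors are therefore equal.

## 3. The quantum Knizhnik–Zamolodchikov equation and vertex operators

A *word* is a sequence $\mathbf a=(a_1,\dots,a_N)$ of minuscule nodes with sum $0$. The level 1 $q$KZ system concerns $U_q(\mathfrak g)$-invariant vectors $\Psi_{\mathbf a}(z)\in V_{a_1}\otimes\dots\otimes V_{a_N}$:
$$\Psi_{\dots a_{i+1}a_i\dots}(\dots,z_{i+1},z_i,\dots)=\check R_{a_ia_{i+1}}(z_i,z_{i+1})\,\Psi_{\mathbf a}(z),\tag{3.1a}$$
$$\Psi_{a_2\dots a_Na_1}(z_2,\dots,z_N,sz_1)=\mathrm{const}\cdot\sigma\,\Psi_{\mathbf a}(z),\qquad s=q^{2d}.\tag{3.1b}$$
The rotation $\sigma$ applies $q^{2\rho}$ to the first factor and moves it to the end. For $\mathfrak{sl}(k)$ with all $a_i=1$, this is the system of [4]. At the RS point $s=1$, so a solution is an eigenvector of the operators that carry one site around the periodic chain.

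Let $L_c$ be the level 1 module of highest weight $\Lambda_c=\Lambda_0+\omega_c-\Delta_c\delta$, and let $\widehat L_c$ be its completion. We recall the theorem of [10]. For a finite-dimensional $U$-module $M$, the map $\Phi\mapsto\langle\Lambda_c|\Phi|\Lambda_{c'}\rangle$ is a bijection from intertwiners $L_{c'}\to\widehat L_c\otimes M$ to vectors of weight $\omega_{c'}-\omega_c$ killed by every $e_i^{1+\delta_{ic}}$. All other matrix elements of $\Phi$ are obtained by letting $U$ act on this vector.

In particular, there are vertex operators $\Phi_a(z):L_{c+a}\to\widehat L_c\otimes V_a(z)$ with
$$\langle\Lambda_c|\Phi_a(z)|\Lambda_{c+a}\rangle=z^{\Delta_{c+a}-\Delta_c}\,|\omega_{c+a}-\omega_c\rangle .\tag{3.2}$$
Their products are understood as formal series in the ratios $z_i/z_{i+1}$.

Matrix elements of such products between highest weight vectors have regular coefficients. To see this, note that the order of $q$ at the RS point is coprime to $h$. For such $q$, Chari and Jing [12] prove that Lusztig's lattice in $L_c$ specializes to an irreducible module. The dual lattice is therefore generated by $\langle\Lambda_c|$, locally at the RS point. In lattice bases, every matrix element of $\Phi_a$ is then obtained from (3.2) by the action of Lusztig's form of $U$, so it is regular.

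The theorem of [10] also shows that
$$\langle\Lambda_0|\Phi_a(z_1)\Phi_b(z_2)|\Lambda_{a+b}\rangle=z_1^{\Delta_a}z_2^{\Delta_b}F_{ab}(z_1,z_2)\,u_{ab},\qquad F_{ab}(z_1,z_2)=z_2^{-\kappa_{ab}}\phi_{ab}(z_1/z_2),\tag{3.3}$$
where $\phi_{ab}$ is a scalar series with regular coefficients and $\phi_{ab}(0)=1$.

Put $\Phi_{ab}=\Phi_a\Phi_b/F_{ab}$. Up to a fixed monomial, its matrix elements are Laurent polynomials in $z_1,z_2$, and
$$\check R_{ab}(z_1,z_2)\,\Phi_{ab}(z_1,z_2)=\Phi_{ba}(z_2,z_1).\tag{3.4}$$
When the target is $\widehat L_0$, both claims follow from (3.3) and the same theorem.

For the other targets, use the diagram automorphisms $\Lambda_c\mapsto\Lambda_{c+c'}$. Give $z^n|\mu\rangle$, $n\in\mathbb Q$, the affine weight $\mu-n\delta$. The automorphisms permute these vectors according to their weights, and so permute the operators (3.2). They conjugate $\check R_{ab}$ into a multiple of itself. The multiple is 1, because $\check R_{ab}$ acts on all the vectors $|w\omega_a\rangle\otimes|w\omega_b\rangle$, $w\in W$, as the same scalar times the flip.

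## 4. Polynomial solutions

Define
$$\Psi_{\mathbf a}(z)=\frac{\langle\Lambda_0|\Phi_{a_1}(z_1)\cdots\Phi_{a_N}(z_N)|\Lambda_0\rangle}{\prod_iz_i^{\Delta_{a_i}}\prod_{i<j}F_{a_ia_j}(z_i,z_j)} .\tag{4.1}$$
We claim that this is a homogeneous polynomial solution of (3.1), with regular coefficients, and that
$$\deg_{z_i}\Psi_{\mathbf a}\le D_i:=\sum_{j\ne i}\kappa_{a_ia_j}-2\Delta_{a_i}.\tag{4.2}$$

Set $c_i=a_1+\dots+a_i$. By construction, $\Psi_{\mathbf a}$ is the monomial
$$M_{\mathbf a}=\prod_iz_i^{\sum_{j<i}\kappa_{a_ja_i}-\kappa_{c_{i-1}a_i}}$$
times a power series in the $z_i/z_{i+1}$ with regular coefficients. The constant term $u_{\mathbf a}$ of this series is the invariant vector obtained by composing the embeddings $\iota_{c_{i-1}a_i}$. All exponents are integers. Those of $z_1$ are at least $0$, and those of $z_N$ are at most $D_N$.

Fix the exponents of all variables except $z_i$ and $z_{i+1}$. Only finitely many terms contribute from the factors $F$ other than $F_{a_ia_{i+1}}$. The resulting coefficient is thus a Laurent polynomial in $z_i,z_{i+1}$, and it obeys (3.1a) by (3.4). By (P1), the infimum and supremum of the exponents of a given variable do not depend on the order of the sites. Moving that variable to the first and last places proves polynomiality and (4.2). For $N\le3$ all $D_i$ vanish, so $\Psi_{\mathbf a}=u_{\mathbf a}$.

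For (3.1b), we use the theorem of Frenkel and Reshetikhin [9]. It states that replacing $z_1$ by $s^{-1}z_1$ multiplies the numerator of (4.1) by a constant times $q_1^{-2\rho}R_{1N}\cdots R_{12}$. Here $R_{1j}$ is $\check R_{a_1a_j}$ followed by the flip, times a scalar series in $z_1/z_j$ that depends only on $a_1,a_j$. With (3.1a), this gives (3.1b) up to a scalar factor $\prod_j\lambda_{a_1a_j}(z_1/z_j)$. Every pair $a,b$ begins a word of length 2 or 3, for which $\Psi$ is constant. So each $\lambda_{ab}$ is constant, and the claim is proved.

In the setting of [4], $\Psi_{\mathbf a}$ has degree $kn(n-1)/2$, so it is the minimal solution found there.

Next we derive the recursion relations. Let $a_1=a$, $a_2=b$, and take $z_2$, $z$ and $c$ as in (P2). The intertwiners $z_1^{-\Delta_a}z_2^{-\Delta_b}\Phi_{ab}$ and $z^{-\Delta_c}\iota_{ab}\Phi_c(z)$ into $\widehat L_0$ have the same highest matrix element, so they coincide. Hence
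$$\Psi_{\mathbf a}\big|_{z_2=t^{m_{ab}}z_1}=\prod_{j\ge3}G_{a_j}(z_1,z_j)\ \iota_{ab}\Psi_{c\,a_3\dots a_N}(z,z_3,\dots,z_N),\tag{4.3}$$
where
$$G_{a'}(z_1,w)=\frac{F_{ca'}(z,w)}{F_{aa'}(z_1,w)F_{ba'}(z_2,w)}.$$
If $c=0$, the letter $c$ and the variable $z$ are deleted, and $F_{0a'}=1$. We call the shorter word the *fusion* of the two sites.

This relation determines $F_{ab}$. For the word $(a,a^*,b,b^*)$, its right side is $G_b(z_1,z_3)G_{b^*}(z_1,z_4)\,u_{aa^*}\otimes u_{bb^*}$. Thus $G_b$ is a polynomial, monic of degree $p$ in $z_3$.

By (3.1a), each residue of $\check R_{a^*b}(z_2,z_3)$ kills $\Psi$ at the corresponding pole. But no nonzero operator on the two middle factors kills $u_{aa^*}\otimes u_{bb^*}$, because both tensors are nondegenerate pairings. Therefore $G_b=\prod_l(z_3-t^{m_l}z_2)$, with the $m_l$ of the pair $(a^*,b)$. Equivalently,
$$\phi_{ab}(t^{-h}x)\,\phi_{a^*b}(x)=\prod_l(1-t^{m_l}x)^{-1}.$$
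For generic $t$, these equations determine the logarithms coefficient by coefficient. By (2.2) and (2.3), the solution is
$$\log\phi_{ab}(x)=\sum_{n\ge1}\frac{x^n}{n}\,t^{dn}\,\widetilde C_{ab^*}(t^n).$$
At the RS point, (2.4) turns this into a finite product:
$$F_{ab}(z,w)=\prod_{-d<m\le d}(w-t^mz)^{E_{ab}(m)} .\tag{4.4}$$
Combining (4.4) with (P3), we find that at the RS point
$$G_{a'}(z_1,t^mz_1)\ \text{is finite and nonzero for}\ \ m_{ab}-d\le m\le d .\tag{4.5}$$
Indeed, in this range $m$, $m-n$ and $m-m_{ab}$ all lie in $[-d,d]$. The order of $G_{a'}$ is then $E_{ca'}(m-n)-E_{aa'}(m)-E_{ba'}(m-m_{ab})=0$.

## 5. The generalized Razumov–Stroganov sum rule

Let $v_{\mathbf a}=(u_{\mathbf a},\cdot)/(u_{\mathbf a},u_{\mathbf a})$. This covector is the composite of the maps $\pi_{c_{i-1}a_i}$, so it is regular. For any regular invariant vector $\psi$, and any two adjacent sites with letters $a,b$, we have
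$$v_{\mathbf a}\cdot\iota_{ab}\pi_{ab}\,\psi=v_{\mathbf a}\cdot\psi\qquad\text{at the RS point}.\tag{5.1}$$
In the notation of [4] this reads $ve_i=\tau v$, so $v_{\mathbf a}$ extends the covector used there.

To prove (5.1), rotate $u_{\mathbf a}$ and $\psi$ until the two sites come first. Rotation preserves regularity and the pairing of invariant vectors. Contracting the remaining sites gives $q^{-2\rho}\varphi$, where $\varphi$ is a regular $U_q(\mathfrak g)$-endomorphism of $V_a\otimes V_b$. Its eigenvalues $\varphi_j$ on the components $\nu_j$ are regular, and the two sides of (5.1) differ by $\sum_{j<p}\varphi_j\dim_qV(\nu_j)$. For $j<p$ we have $(\nu_j,\theta)=2$, because $\omega_c$ is the only dominant weight in its class with $(\nu,\theta)\le1$. So each of these quantum dimensions contains the factor $[(\nu_j+\rho,\theta)]=[d]=0$, while its denominators do not vanish.

From now on $t$ is at the RS point, and we set
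$$S_{\mathbf a}(z)=v_{\mathbf a}\cdot\Psi_{\mathbf a}(z).$$
The monomial $M_{\mathbf a}$ has coefficient 1 in $S_{\mathbf a}$. Moreover:

**(S1)** $S_{\mathbf a}$ is a nonzero polynomial of degree at most $D_i$ in $z_i$.

**(S2)** Permuting the pairs $(a_i,z_i)$ multiplies $S_{\mathbf a}$ by a nonzero constant.

**(S3)** At $z_2=t^{m_{a_1a_2}}z_1$, the polynomial $S_{\mathbf a}$ is a nonzero constant times $\prod_{j\ge3}G_{a_j}(z_1,z_j)\,S_{\mathbf a'}(z,z_3,\dots,z_N)$, where $\mathbf a'$ is the fusion of the first two sites.

Properties (S1) and (S3) follow from (4.2) and (4.3), and the constant in (S3) is 1.

For (S2), let $\mathbf a'$ be the fusion of two adjacent sites with letters $a,b$. Multiplicity one gives $v_{\mathbf a}\iota_{ab}=\lambda v_{\mathbf a'}$ with $\lambda$ regular. Applying (5.1) to $\psi=u_{\mathbf a}$ shows that $\lambda\ne0$ at the RS point. So $S_{\mathbf a}=\lambda\, v_{\mathbf a'}\cdot\pi_{ab}\Psi_{\mathbf a}$, and (S2) follows from (3.1a) and $\pi_{ba}\check R_{ab}=\pi_{ab}$. For equal letters the constant is 1.

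To state the sum rule, put $x_i=(-1)^{\epsilon_{a_i}}z_i^{\,d}$ and
$$H(\mu)=\prod_{\beta>0,\ (\beta,\mu)<0}[\operatorname{ht}\beta],\qquad K_{ab}(z,w)=\prod_{-d<m\le d}(w-t^mz)^{E_{ab}(m)+\kappa_{ab}} .\tag{5.2}$$
In terms of the table, $K_{ab}=\prod_l\prod_{|m|<m_l}(w-t^mz)$, where $m\equiv m_l \pmod 2$. By (2.4) at $y=1$, its degree is $h\kappa_{ab}$.

We also need a sign. Let $\chi$ be the bilinear form with $\chi(\alpha_a,\alpha_b)=1$ if $a\sim b$ and $\epsilon_a=0$, and with value $0$ on all other pairs of simple roots. If $|\mu\rangle=f_{b_1}\cdots f_{b_n}|\omega_a\rangle$ with all $b_l\neq0$, set $\varsigma(\mu)=\sum_{k<l}\chi(\alpha_{b_k},\alpha_{b_l})$. This is well defined, since the product is unique up to exchanging commuting factors [20]. With $\beta_i=\omega_{a_i}-\mu_i$, define
$$\varepsilon(\mu_1,\dots,\mu_N)=(-1)^{\sum_i\varsigma(\mu_i)+\sum_{i<j}\left(\chi(\beta_i,\beta_j)+(\omega_{a_i},\beta_j)\right)} .\tag{5.3}$$

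**Theorem.** *Let $\mathfrak g$ be simple and simply-laced, and let $\mathbf a$ be any word of minuscule nodes. At $q=-e^{i\pi/(h+1)}$,*
$$v_{\mathbf a}\cdot\Psi_{\mathbf a}=\frac{C_{\mathbf a}}{\prod_{i<j}K_{a_ia_j}(z_i,z_j)}\sum_{\substack{\mu_i\in W\omega_{a_i}\\ \mu_1+\dots+\mu_N=0}}\varepsilon(\mu)\prod_i\frac{z_i^{\operatorname{ht}(\omega_{a_i}-\mu_i)}}{H(\mu_i)}\prod_{i<j}(x_j-x_i)^{(\mu_i,\mu_j)+\kappa_{a_ia_j}} .\tag{5.4}$$
*Here $C_{\mathbf a}=\pm\prod_iH(\omega_{c_i}-\omega_{c_{i-1}})$, with the sign that gives $M_{\mathbf a}$ the coefficient 1.*

Here are three illustrations.

For the vector representation of $\mathfrak{sl}(k)$, we have $K(z,w)=w-z$. The exponent $(\mu_i,\mu_j)+\kappa$ is 1 if $\mu_i=\mu_j$ and 0 otherwise, and $\prod_i H(\mu_i)$ is the same in all terms. The sum is then the Laplace expansion of $\det\big(z_i^{(k+1)j+l}\big)$, with columns $0\le j<n$, $0\le l<k$. So (5.4) is the bialternant formula for (1.1).

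For the vector representation of $D_r$, put $Q_{ij}=z_i^2+[2]z_iz_j+z_j^2$. Then
$$S=\prod_{i<j}\frac{Q_{ij}}{z_j-z_i}\ \operatorname{Pf}\Big(\frac{z_j-z_i}{Q_{ij}}\Big),$$
which is the Pfaffian of [8]. Indeed, both sides are symmetric of degree at most $N-2$ in each variable, and both obey (S3) with $G=(z_j-t^2z_2)(z_j-t^hz_2)$.

For four copies of the $\mathbf{56}$ of $E_7$, we have $[n]=\sin\frac{n\pi}{19}\big/\sin\frac{\pi}{19}$. In monomial symmetric functions,
$$S=\mathsf m_{33}+A\,\mathsf m_{321}+B\,(\mathsf m_{3111}+\mathsf m_{222})+\Big(\frac{[7]^2}{[4]^2}+[2]B\Big)\mathsf m_{2211},\qquad A=\frac{[7][9]}{[4]},\quad B=\frac{[7][8][9]^2}{[4]^2[5]} .$$

The theorem is proved in two steps. Let $T_{\mathbf a}$ be the right side of (5.4) without the factor $C_{\mathbf a}$. Section 6 shows that the $T_{\mathbf a}$ also satisfy (S1)–(S3). Section 7 deduces that $S_{\mathbf a}$ and $T_{\mathbf a}$ are proportional.

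## 6. Lattice correlators and flags

In this section $V_a$ is the classical minuscule module for $\mathfrak g$ and its simply connected group $\mathbf G$. Set
$$\Omega_{\mathbf a}(x)=\sum_{\mu_1+\dots+\mu_N=0}\varepsilon(\mu)\prod_{i<j}(x_j-x_i)^{(\mu_i,\mu_j)+\kappa_{a_ia_j}}\,|\mu_1\rangle\otimes\dots\otimes|\mu_N\rangle,\qquad \xi_a(z)=\sum_\mu\frac{z^{\operatorname{ht}(\omega_a-\mu)}}{H(\mu)}|\mu\rangle .$$
The sum in (5.4) is the pairing $\big(\bigotimes_i\xi_{a_i}(z_i),\,\Omega_{\mathbf a}(x)\big)$.

Up to a scalar factor, $\Omega_{\mathbf a}$ is the Frenkel–Kac correlator. We check the three properties that we need, using $\chi(\beta,\beta')+\chi(\beta',\beta)\equiv(\beta,\beta') \pmod 2$.

*Invariance.* Let $\alpha$ be a simple root, and let $\nu_1,\dots,\nu_N$ be weights with sum $\alpha$. Lowering $\nu_i$ by $\alpha$ changes the exponent in (5.3) by $\sum_{j<i}(\alpha,\nu_j)$ modulo 2, plus a quantity independent of $i$. The coefficient of $\bigotimes_j|\nu_j\rangle$ in $e_\alpha\Omega_{\mathbf a}$ is therefore a multiple of the sum of the residues of $\prod_j(x_j-y)^{-(\alpha,\nu_j)}$. This function is $O(y^{-2})$, so the sum vanishes. As $\Omega_{\mathbf a}$ has weight zero, it is $\mathbf G$-invariant.

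*Symmetry.* Exchanging adjacent sites with letters $a,b$ multiplies every term by the same sign, $(-1)^{(\omega_a,\omega_b)+\kappa_{ab}}$. This gives (S2) for $T_{\mathbf a}$.

*Fusion.* Let $a_1=a$, $a_2=b$ and $c=a+b$. At $x_1=x_2$, only the terms with $\mu_1+\mu_2\in W\omega_c$ survive, by (2.1). Their signs differ from those of the fused word $\mathbf a'$ by a function of $\mu_1,\mu_2$ alone. Hence
$$\Omega_{\mathbf a}\big|_{x_2=x_1}=\prod_{j\ge3}(x_j-x_1)^{\kappa_{aa_j}+\kappa_{ba_j}-\kappa_{ca_j}}\ \jmath\,\Omega_{\mathbf a'},\qquad \jmath|\mu\rangle=\sum_{\mu_1+\mu_2=\mu}\pm|\mu_1\rangle\otimes|\mu_2\rangle .\tag{6.1}$$
Both $\Omega_{\mathbf a'}\ne0$ and $\jmath\,\Omega_{\mathbf a'}$ are invariant, and $V_c$ is irreducible. So $\jmath$ commutes with $\mathbf G$.

The essential property of the vectors $\xi_a$ is that $d+1$ consecutive shifts of them are weight vectors for a common torus.

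**Lemma.** *For $z\ne0$ and $l\in\mathbb Z$, there is $g\in\mathbf G$ such that*
$$\xi_a(t^mz)\in\mathbb C^\times\, g\,|\gamma_{a,m}\rangle$$
*for all minuscule $a$ and all $m\equiv\epsilon_a$ with $l\le m\le l+d$.*

*Proof.* Take $|t|>1$ for the moment, and define the unipotent elements
$$X_m=\exp\Big((t-t^{-1})\,t^{m+1}z\sum_{\epsilon_b\equiv m}f_b\Big),\qquad g_m=\cdots X_{m-2}X_{m-1}.$$
The product converges and satisfies $t^{-2\rho}g_mt^{2\rho}=g_mX_mX_{m+1}$. Solving this equation height by height shows that $g_m$ is rational in $t$. Its denominators involve only $t$ and the factors $1-t^{2\operatorname{ht}\beta}$, so it is defined at the RS point.

We claim that for $m\equiv\epsilon_a$,
$$g_m|\omega_a\rangle=g_{m-1}|\omega_a\rangle=\xi_a(t^mz).\tag{6.2}$$
Write $\mu=w\omega_a$ with $w$ of minimal length $n$. The lowering operators leading from $|\omega_a\rangle$ to $|\mu\rangle$ form a poset, the heap of $w$, which records those that must precede others. This poset is graded, and the ranks of its elements are the heights of the positive roots made negative by $w$ [20].

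Those roots add up to $\rho-w^{-1}\rho$. The roots occurring in $H(\mu)$ add up to $\rho-w\rho$, which has the same height. So the sum of the ranks equals $\sum\operatorname{ht}\beta$ over the roots in $H(\mu)$.

In the expansion of $g_m|\omega_a\rangle$, an element of rank $j$ is supplied by some factor $X_{m-1-j-2\eta}$. The allowed choices are exactly the order-preserving labellings $\eta$ of the heap by nonnegative integers. The coefficient of $|\mu\rangle$ is therefore
$$\big((t-t^{-1})t^mz\big)^n\ t^{-\sum\operatorname{ht}\beta}\ \sum_\eta t^{-2|\eta|}.$$
The Peterson–Proctor hook formula (see [21]) states that $\sum_\eta y^{|\eta|}=\prod(1-y^{\operatorname{ht}\beta})^{-1}$, again over the roots in $H(\mu)$. This proves (6.2), which extends to the RS point by rationality.

Let $B$ be the Borel subgroup that fixes the highest weight lines. We have $g_m^{-1}g_{m+1}=X_m\in Bs_{[m]}B$, and the product $s_{[l]}\cdots s_{[l+h-1]}$ is reduced. So the flags $g_lB,\dots,g_{l+h}B$ lie on a minimal gallery, and hence in one apartment. In other words, there is $g$ with $g_mB=gw_mB$ for $l\le m\le l+h$. The lemma now follows from (6.2). $\square$

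We can now show that $T_{\mathbf a}$ is a polynomial. Let $a_i=a$, $a_j=b$, and put $z_j=e^\zeta t^mz_i$, where $|m|\le d$ and $m\equiv\epsilon_a+\epsilon_b$. Then $x_j-x_i=O(\zeta)$.

The lemma gives $g$ with $\xi_a(z_i)\propto g|\gamma\rangle$ and $\xi_b(t^mz_i)\propto g|\gamma'\rangle$, where $(\gamma,\gamma')=E_{ab}(m)$. By invariance we may apply $g^{-1}$ to all the $\xi$'s. The two vectors become multiples of $|\gamma\rangle$ and $e^{-\zeta Y}|\gamma'\rangle$, with $Y=\operatorname{Ad}(g^{-1})\rho$.

Since $\gamma$ is minuscule, the coefficient of $\zeta^n$ in $e^{-\zeta Y}|\gamma'\rangle$ involves only weights $\mu$ with $(\gamma,\mu)\ge E_{ab}(m)-n$. The matching components of $\Omega_{\mathbf a}$ vanish to order $(\gamma,\mu)+\kappa_{ab}$. So the pairing vanishes to order at least $E_{ab}(m)+\kappa_{ab}$, and it is divisible by $K_{ab}(z_i,z_j)$. The degree of the quotient $T_{\mathbf a}$ in $z_i$ is at most
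$$dD_i+2h\Delta_{a_i}-h\sum_{j\ne i}\kappa_{a_ia_j}=D_i .$$

Next, let $\lambda_i=\mu_1+\dots+\mu_i$. In a given term of the sum in (5.4), the lowest total degree in $z_1,\dots,z_i$ is $\frac d2|\lambda_i-\rho/d|^2$ plus a constant. The point $\rho/d$ is interior to the fundamental alcove. So the unique minimum on the class of $\omega_{c_i}$ is at $\lambda_i=\omega_{c_i}$.

A single term thus dominates when $z_1\ll\dots\ll z_N$. It gives $M_{\mathbf a}$ the coefficient $\pm\prod_iH(\omega_{c_i}-\omega_{c_{i-1}})^{-1}$ in $T_{\mathbf a}$. This completes (S1) and accounts for the value of $C_{\mathbf a}$.

Finally, take $z_2$ and $z$ as in (P2). The lemma and (P3) give
$$\jmath^T\big(\xi_a(z_1)\otimes\xi_b(z_2)\big)=\lambda\,\xi_c(z),\qquad\lambda\ne0 .$$
By weight, $\lambda$ is a constant times $z_1^{\operatorname{ht}(\omega_a+\omega_b-\omega_c)}=z_1^{h\kappa_{ab}}$. The same is true of $K_{ab}(z_1,z_2)$, which is nonzero. By (4.4) and (5.2), the remaining factors $K$ combine with the prefactor of (6.1) into $\pm\prod_jG_{a_j}(z_1,z_j)$. This proves (S3) for $T_{\mathbf a}$.

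## 7. Interpolation and end of the proof

It remains to show that $S_{\mathbf a}\propto T_{\mathbf a}$. This is clear for $N\le3$, where both are constants.

Call a hyperplane $z_j=t^mz_i$ *good* if $S_{\mathbf a}=\lambda T_{\mathbf a}$ on it for some constant $\lambda$. Let $\mathcal H_{ij}$ denote the hyperplane $z_j=t^{m_{a_ia_j}}z_i$. By (S2) and (S3), $\mathcal H_{ij}$ is good as soon as the theorem holds for the fusion of sites $i$ and $j$.

We must compare the constants of different good hyperplanes. First, $T_{\mathbf a}$ does not vanish identically on any hyperplane $z_l=t^mz_k$. To see this, fuse other sites repeatedly until at most three sites remain, and use (S3). It follows from (S3) and (4.5) that $T_{\mathbf a}$ does not vanish identically on $\mathcal H_{ij}\cap\{z_l=t^mz_k\}$ in either of these cases:

- **(a)** $\{k,l\}$ is disjoint from $\{i,j\}$;
- **(b)** $k=i$, $l\ne j$ and $0\le m\le h$.

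In both cases, if the two hyperplanes are good, their constants agree.

*Types $E_6$ and $E_7$.* We use induction on $N\ge4$, so that all $\mathcal H_{ij}$ are good. The $\mathcal H_{1j}$ share one constant $\lambda$, by (b). The $\mathcal H_{j1}$ share it too, by applying (a) twice. So $S_{\mathbf a}-\lambda T_{\mathbf a}$ has $2(N-1)$ distinct zeros as a polynomial in $z_1$. As $\kappa_{ab}\le3/2$, its degree is less than $2(N-1)$, and it vanishes.

*Type $A_{k-1}$.* Order the words by increasing $\sum a_i=kn$, and then by decreasing $\sum a_i^2$. Let $a_1$ be a smallest letter of $\mathbf a$, and split it to form
$$\mathbf b=(1,a_1-1,a_2,\dots,a_N),$$
omitting a zero letter. Fusing the initial 1 with any of $a_2,\dots,a_N$ gives a word earlier than $\mathbf a$. This provides $N-1$ good hyperplanes for $\mathbf b$, which share one constant by (b). The degree in the first variable is at most $n-1<N-1$. So the theorem holds for $\mathbf b$, and then for $\mathbf a$ by (S3).

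*Type $D_r$.* We use induction on the number of spinor letters, and then on $N$. All $\mathcal H_{ij}$ are then good. If $\mathbf a$ contains a vector letter, put it first. Then $\kappa_{a_1a_j}\le1$, and the argument of type E applies.

Suppose now that all $N$ letters are spinors. The degree $D_1$ grows like $rN/4$, so for large $r$ we need more hyperplanes. We claim the following:

> In any word $\mathbf b$ with $N$ spinors and any number of vectors, the hyperplane $z_j=t^mz_i$ is good for all spinor sites $i,j$ and all $m$ listed in the table for $(b_i,b_j)$.

We argue by descending induction on $m$. If $m=m_{b_ib_j}$, fusion lowers the number of spinors, and the claim holds. Otherwise $m\le h-4$. Form a word $\mathbf b^+$ by replacing $b_j$ with a vector, of variable $y$, followed by the other spinor $b_j'$, of variable $y'$. By (P2), these two sites fuse at $y'=t^ry$ into $b_j$ at $z_j=t^{r-2}y$.

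The value $m+2$ is listed for $(b_i,b_j')$, so $y'=t^{m+2}z_i$ is good for $\mathbf b^+$. On its intersection with $y'=t^ry$, we have $z_j=t^mz_i$ and $z_i=t^{r-2-m}y$. Since $r-d\le r-2-m\le d$, the prefactor in (S3) is nonzero there, by (4.5). Cancelling it proves the claim.

For $\mathbf a$ itself, the claim provides $\sum_{j\ge2}(\kappa_{a_1a_j}+\kappa_{a_1a_j^*})$ good hyperplanes of the form $z_j=t^mz_1$. This number exceeds $D_1$, and the hyperplanes share one constant by (b). Hence $S_{\mathbf a}\propto T_{\mathbf a}$, and the theorem is proved. $\square$

We close with the limits of the result. The proof concerns level 1 and minuscule representations, so it says nothing about $E_8$. It also gives no interpretation of the homogeneous limits as enumerations. The right side of (5.4) still makes sense with $d=h+\ell$, and we expect it to give the sum rule at level $\ell$ for the representations of highest weights $\ell\omega_a$. For $\mathfrak{sl}(2)$ this agrees with [7], but we have not proved it in general.
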